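\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem*{quesD}{Question D}
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bw}{\bar{w}}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Zen}{Z}
\DeclareMathOperator{\spn}{span}

\title[Non-powerful subgroups of $p$-th powers]{Finite $p$-groups whose $p$-th powers form a non-powerful subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.~Wilson asked whether the $p$-th powers in a finite $p$-group must form a powerful subgroup whenever they form a subgroup (Kourovka Notebook, Problem 21.137). We show that the answer is negative for every prime $p$. For $p$ odd there is a finite group of exponent $p^2$ whose $p$-th powers form a non-abelian subgroup (Thm.~A). Such a subgroup can contain any given finite group of exponent $p$ and class $2$ (Thm.~B). It needs at least $p+1$ generators (Thm.~C), and in the examples of Theorem~A at most $p+4$ generators suffice.
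\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
Let $p$ be a prime. For a finite $p$-group $P$ put
\begin{equation}
P^{[p]}=\{\,g^p\mid g\in P\,\},\qquad P^p=\langle\,P^{[p]}\,\rangle .
\end{equation}
Recall that $P$ is {\it powerful} if $[P,P]\leq P^p$ for $p$ odd, and if $[P,P]\leq P^4$ for $p=2$.

The equality $P^{[p]}=P^p$ is one of the basic properties which a $p$-group may share with abelian groups (see \cite{mann}). P.~Hall proved it for regular groups (see \cite{hall}), and A.~Lubotzky and A.~Mann for powerful groups (see \cite{lm}). For $p$ odd it also holds if $\gamma_{p-1}(P)\leq P^p$ (see \cite{arg}, \cite{gj}). In each of these classes the subgroup $P^p$ is powerful. L.~Wilson asked whether this is always so: if $P^{[p]}$ is a subgroup, must it be powerful (see \cite[Problem~21.137]{kour})?

The hypothesis passes to quotients. For $p$ odd the problem therefore amounts to asking whether $P^{[p]}$ must be abelian when it is a subgroup and $P$ has exponent $p^2$. For $p=2$ one asks the same for groups of exponent $8$, and here a wreath product gives the answer.

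\begin{example}
\label{ex:two}
Let $D$ be the dihedral group of order $8$, and let $P=D\wr C_2$. The squares of the elements of the base group are the elements of $\Zen(D)\times\Zen(D)$. The squares of the other elements are the pairs $(h_1h_2,h_2h_1)$, i.e., the pairs of conjugate elements. Hence
\[
P^{[2]}=\{\,(h,h')\mid h\Zen(D)=h'\Zen(D)\,\}\simeq D\times C_2 .
\]
This group is non-abelian of exponent $4$, and $P$ has exponent $8$.
\end{example}

\begin{example}
\label{ex:odd}
Let $p$ be odd, let $\He_p$ be the non-abelian group of order $p^3$ and exponent $p$, and let $P=\He_p\wr C_p$. Then $P^{[p]}$ consists of the conjugates of the diagonal elements of the base group. These generate the group of all tuples whose entries agree modulo $\Zen(\He_p)$. But no non-constant tuple of central elements is a $p$-th power. So $P^{[p]}$ is not a subgroup.
\end{example}

If one adjoins the missing roots in Example~\ref{ex:odd}, new $p$-th powers appear, and their products need roots in turn. The difficulty is to make this process close up. Our main result shows that it can be done for all primes (see \S\ref{ss:pfA}).

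\begin{thmA}
For every prime $p$ there is a finite $p$-group $P$ for which $P^{[p]}$ is a subgroup that is not powerful. If $p$ is odd, $P$ can be chosen of exponent $p^2$ with
\[
P^{[p]}\simeq \He_p\times (C_p)^n,
\]
where $n=3$ for $p=3$ and $n=p+2$ for $p\geq 5$.
\end{thmA}

The primes $2$ and $3$ are much easier than the others, and we claim no priority for them. We know of no earlier example for $p\geq5$.

Subgroups of $p$-th powers can be far from powerful (see \S\ref{ss:pfB}).

\begin{thmB}
Let $p$ be odd, and let $H$ be a finite group of exponent $p$ and class at most $2$. Then there is a finite group $P$ of exponent $p^2$ such that $P^{[p]}$ is a subgroup containing a copy of $H$. In particular, the least index of a powerful subgroup of $P^{[p]}$ is not bounded in terms of $p$.
\end{thmB}

The subgroups in Theorem~A grow with $p$. This is unavoidable, and for $p$ odd their number of generators exceeds the least possible one by at most $3$ (see \S\ref{ss:pfC}).

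\begin{thmC}
Let $p$ be odd, and let $P$ be a finite $p$-group. If $P^p$ can be generated by $p$ elements, then $P^p$ is powerful.
\end{thmC}

The construction uses two kinds of roots. A Jordan block of size $p-1$ for $C_p$ is the reduction of an integral lattice on which the norm element vanishes (see \cite{rei}). Reducing this lattice modulo $p^2$ gives roots for all elements of the block and creates no further $p$-th powers. The remaining roots come from a group of exponent $p$ acting on $1$-jets of polynomials over $\F_p$. The subgroup of $p$-th powers always has class $2$ in this construction, and we leave the following open.

\begin{quesD}
Let $p$ be odd, and let $P$ be a finite group of exponent $p^2$ such that $P^{[p]}$ is a subgroup. Is the class of $P^{[p]}$ bounded in terms of $p$?
\end{quesD}

{\it Notation.} By $d(G)$ we denote the minimal number of generators of $G$. Groups act on sets from the right, and on functions by $(u\varphi)(\omega)=\varphi(\omega u)$. For a function $\varphi$ with values in $\F_p$ we write $p\varphi$ for the function with values in $\Z/p^2\Z$ obtained by multiplying any lift of $\varphi$ by $p$. The map $\varphi\mapsto p\varphi$ is additive and injective. In Sections~\ref{s:crit}--\ref{s:mod} the prime $p$ is odd.

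\section{A criterion for the $p$-th powers to form a subgroup}
\label{s:crit}

\subsection{Admissible pairs}
\label{ss:adm}
Let $T$ be a finite group of exponent $p$ acting on a finite set $\Omega$. Let $E$ be a finite-dimensional $\F_p$-vector space with a symmetric bilinear form $\langle\ ,\ \rangle$, and fix $e\in E$ with $\langle e,e\rangle=1$. We apply the form pointwise to functions $\eta,\theta\colon\Omega\to E$. For $u\in T$ put
\begin{equation}
N_u=1+u+\dots+u^{p-1},\qquad
S_u(\eta,\theta)=\sum_{0\leq i<j\leq p-1}\langle u^i\eta,u^j\theta\rangle .
\end{equation}
Then
\begin{align}
N_u\langle\eta,\theta\rangle&=\langle N_u\eta,N_u\theta\rangle-S_u(\eta,\theta)-S_u(\theta,\eta),\label{eq:NS}\\
(u-1)S_u(\eta,\theta)&=\langle N_u\eta,\theta\rangle-\langle\eta,N_u\theta\rangle .\label{eq:dS}
\end{align}
The first identity follows by expanding $\langle N_u\eta,N_u\theta\rangle$. For the second, shift both indices by $1$ and use $u^p=1$.

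Let $U$ be a $T$-invariant space of functions $\Omega\to E$ containing the constant function $e$. Let $W$ be a $T$-invariant space of functions $\Omega\to\F_p$ containing the constants. Define
\begin{equation}
\label{eq:M}
M=\{\,m\colon\Omega\to\Z/p^2\Z\mid N_um\in pW\text{ for all }u\in T\,\}.
\end{equation}
As $N_ug=gN_{g^{-1}ug}$ for $g\in T$, this is a $T$-module. It contains $pW$. We call the pair $(U,W)$ {\it admissible} if
\begin{itemize}
\item[(i)] $N_uU\subseteq\F_pe$ for all $u\in T$;
\item[(ii)] $S_u(\eta,\theta)\in W$ for all $u\in T$ and $\eta,\theta\in U$;
\item[(iii)] every element of $pW$ lies in $N_uM$ for some $u\in T$;
\item[(iv)] there is $u\in T$ with $N_uU\neq0$ and $pW=N_uM+p\langle e,U\rangle$.
\end{itemize}

\subsection{The group of an admissible pair}

\begin{prop}
\label{prop:crit}
Let $(U,W)$ be admissible. Then there is a finite group $P$ of exponent $p^2$ such that $P^{[p]}$ is a subgroup isomorphic to $\He_p\times(C_p)^{\dim W-1}$.
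\end{prop}

\begin{proof}
By (i), (ii) and \eqref{eq:NS}, one has $p\langle\eta,\theta\rangle\in M$ for all $\eta,\theta\in U$. Hence $K=U\times U\times M$ is a finite $p$-group with respect to
\[
(\eta_1,\theta_1,m_1)(\eta_2,\theta_2,m_2)=
(\eta_1+\eta_2,\ \theta_1+\theta_2,\ m_1+m_2+p\langle\eta_1,\theta_2\rangle).
\]
The group $T$ acts componentwise on $K$ by automorphisms. Put $P=K\rtimes T$ and
\[
Q=\F_pe\times\F_pe\times pW\leq K .
\]
Choosing a complement to the constants in $W$ gives $Q\simeq\He_p\times(C_p)^{\dim W-1}$. It suffices to show that $P^{[p]}=Q$.

For $k\in K$ and $u\in T$ one has $(ku)^p=k\cdot{}^uk\cdots{}^{u^{p-1}}k$, and so
\begin{equation}
\label{eq:power}
\bigl((\eta,\theta,m)u\bigr)^p=\bigl(N_u\eta,\ N_u\theta,\ N_um+pS_u(\eta,\theta)\bigr).
\end{equation}
Thus $P^{[p]}\subseteq Q$ by (i), (ii) and \eqref{eq:M}. By (iii), every element $(0,0,p\varphi)$ with $\varphi\in W$ is a $p$-th power.

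Now let $(c,d)\in\F_p^2$ be non-zero. Choose $u$ as in (iv), and choose $\eta_0\in U$ with $N_u\eta_0=e$. By \eqref{eq:power}, the element
\[
\bigl(ce,\ de,\ N_um+pS_u(c\eta_0,d\eta_0)\bigr)
\]
is a $p$-th power for every $m\in M$. Conjugating it by $(\eta,\theta,0)$ adds $p\langle e,c\theta-d\eta\rangle$ to its last coordinate, and $c\theta-d\eta$ ranges over all of $U$. Conjugates of $p$-th powers are $p$-th powers. So (iv) shows that $(ce,de,p\varphi)\in P^{[p]}$ for all $\varphi\in W$.
\end{proof}

\section{A group of exponent $p$ acting on jets}
\label{s:jets}

\subsection{Sums of polynomials}
Let $\cF$ and $\cF_0$ be the spaces of polynomials in $\F_p[\sigma]$ of degree at most $p-1$ and at most $p-2$, respectively. We identify $\cF$ with the space of all functions $\F_p\to\F_p$. For any $f\in\F_p[\sigma]$ let $f'$ be its formal derivative, and put
\[
I(f)=\sum_{s\in\F_p}f(s),\qquad \Delta_af=f(\sigma+a)-f(\sigma).
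\]

\begin{lemma}
\label{lem:sums}
The following hold.
\begin{itemize}
\item[(a)] $I(\sigma^{p-1})=-1$ and $\cF_0=\{\,F\in\cF\mid I(F)=0\,\}$.
\item[(b)] $I(f')=0$ if $\deg f\leq 2p-2$. In particular, for $F\in\cF$,
\[
I(F')=0,\qquad I(\sigma F')=-I(F),\qquad I(\sigma^2F')=-2I(\sigma F).
\]
\item[(c)] For $a\neq0$ one has $\Delta_a\cF=\cF_0$, and $I(\sigma\Delta_aF)=-aI(F)$ for $F\in\cF$.
\item[(d)] If $p\geq5$ and $R\in\F_p[X,Y]$ has total degree at most $2$, then
\[
\sum_{0\leq i<j\leq p-1}R(i,j)=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The sum $I(\sigma^k)$ equals $-1$ if $k$ is a positive multiple of $p-1$, and $0$ otherwise. This gives (a). It also gives (b), since $f'$ has degree less than $2p-2$ and has no term in $\sigma^{p-1}$. On $\cF$ the operator $\Delta_a$ lowers positive degrees by exactly one, and the formula in (c) follows by substituting $s-a$ for $s$. In (d), the sum over $i$ is a polynomial in $j$ of degree at most $3<p-1$, so (a) applies.
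\end{proof}

\subsection{The group $T$}
\label{ss:T}
From now on let $\Omega=\F_p^5$, with coordinate functions $\sigma,x_1,w_1,x_2,w_2$. Let $T$ be the set of permutations
\begin{equation}
\label{eq:T}
(\sigma,\ x_k,\ w_k)\longmapsto\bigl(\sigma+a,\ x_k+f_k(\sigma),\ w_k+f_k'(\sigma)\bigr)\qquad(k=1,2),
\end{equation}
where $a\in\F_p$ and $f_1,f_2\in\cF_0$. Translations preserve $\cF_0$ and commute with differentiation, so $T$ is a group. We call the element \eqref{eq:T} {\it vertical} if $a=0$, and {\it transversal} otherwise.

If $u$ is vertical, then $u^i$ is obtained by replacing $f_k$ with $if_k$. If $u$ is transversal, then $f_k=\Delta_aF_k$ for some $F_k\in\cF$ by Lemma~\ref{lem:sums}(c). In this case we write $u=u(a,F_1,F_2)$. Every choice of $a\neq0$ and $F_1,F_2\in\cF$ defines such an element. We associate with it the functions
\begin{equation}
\label{eq:bar}
\bx_k=x_k-F_k(\sigma),\qquad \bw_k=w_k-F_k'(\sigma).
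\end{equation}
In the coordinates $\sigma,\bx_k,\bw_k$, the element $u$ adds $a$ to $\sigma$ and fixes the other four coordinates. Hence $T$ has exponent $p$. Moreover, for transversal $u$,
\begin{equation}
\label{eq:norm}
N_u\bigl(\varphi\cdot f(\sigma)\bigr)=I(f)\,\varphi\qquad\text{whenever }u\varphi=\varphi\text{ and }f\in\F_p[\sigma].
\end{equation}

The next lemma provides the first kind of roots mentioned in the introduction.

\begin{lemma}
\label{lem:lift}
For every $r\in\cF_0$ there is a function $\hat r\colon\Omega\to\Z/p^2\Z$ such that $N_u\hat r=pr$ for all vertical $u$, and $N_u\hat r=0$ for all transversal $u$.
\end{lemma}

\begin{proof}
As $I(r)=0$, the $p$ values of $r$ have lifts to $\Z/p^2\Z$ whose sum is $0$. Let $\hat r$ be the resulting function of $\sigma$. Vertical elements fix $\hat r$, while for transversal $u$ the function $N_u\hat r$ is the sum of these lifts.
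\end{proof}

\section{Construction of admissible pairs}
\label{s:mod}
We keep $\Omega$ and $T$ as in \S\ref{ss:T}. In \S\ref{ss:UW}--\S\ref{ss:roots} we assume that $p\geq5$.

\subsection{The modules}
\label{ss:UW}
Let $E=\F_p^4$ with the form
\begin{equation}
\label{eq:form}
\langle y,z\rangle=y_1z_1+y_2z_2+\tfrac12(y_3z_4+y_4z_3),
\end{equation}
and let $e=(1,0,0,0)$. Define $\xi\colon\Omega\to E$ by
\begin{equation}
\xi=\bigl(x_1,\ \ x_1+\sigma w_1,\ \ 2\sigma x_1+\sigma^2w_1,\ \ w_1\bigr),
\end{equation}
and put
\begin{equation}
\label{eq:UW}
U=\spn\{\,g\xi\mid g\in T\,\},\qquad W=\spn\{x_1,w_1,x_2,w_2\}\oplus\cF_0 .
\end{equation}
Both spaces are $T$-invariant. One has $\dim W=p+3$ and
\begin{equation}
\label{eq:eU}
\langle e,U\rangle=\F_px_1\oplus\cF_0 .
\end{equation}

Let $u=u(a,F_1,F_2)$ be transversal. Suppose that $g\in T$ adds $b$ to $\sigma$ and $f(\sigma)$ to $x_1$. Put $G=F_1+f$, so that $I(G)=I(F_1)$. In the coordinates \eqref{eq:bar} the components of $g\xi$ are
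\begin{equation}
\label{eq:comp}
\begin{aligned}
(g\xi)_1&=\bx_1+G,\\
(g\xi)_2&=\bx_1+(\sigma+b)\bw_1+\bigl((\sigma+b)G\bigr)',\\
(g\xi)_3&=2(\sigma+b)\bx_1+(\sigma+b)^2\bw_1+\bigl((\sigma+b)^2G\bigr)',\\
(g\xi)_4&=\bw_1+G'.
\end{aligned}
\end{equation}
Here the products are formed in $\F_p[\sigma]$ before they are differentiated.

\begin{lemma}
\label{lem:linear}
Let $g\in T$. If $u$ is vertical, then $N_u(g\xi)=0$. If $u=u(a,F_1,F_2)$, then $N_u(g\xi)=I(F_1)e$. In particular, $e\in U$.
\end{lemma}

\begin{proof}
If $u$ is vertical, then at each point of $\Omega$ the components of $u^ig\xi$ are polynomials in $i$ of degree at most $1$. Their sums over $i$ therefore vanish. If $u$ is transversal, apply \eqref{eq:norm} to \eqref{eq:comp}. The coefficients of $\bx_1$ and $\bw_1$ have degree at most $2<p-1$, so they contribute $0$. The derivatives contribute $0$ by Lemma~\ref{lem:sums}(b). Only $I(G)=I(F_1)$ in the first component remains.
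\end{proof}

\subsection{The quadratic term}
The main point of the next proposition is that $\sigma^{p-1}$ does not occur in $S_u(\eta,\theta)$. This is what the last three components of $\xi$ are for.

\begin{prop}
\label{prop:quad}
One has $S_u(\eta,\theta)\in W$ for all $u\in T$ and $\eta,\theta\in U$.
\end{prop}

\begin{proof}
By bilinearity we may assume that $\eta=g\xi$ and $\theta=h\xi$ with $g,h\in T$. Put $S=S_u(\eta,\theta)$. If $u$ is vertical, then at each point $\langle u^i\eta,u^j\theta\rangle$ is a polynomial in $(i,j)$ of total degree at most $2$. So $S=0$ by Lemma~\ref{lem:sums}(d).

Let $u=u(a,F_1,F_2)$. Let $(b,G)$ and $(c,H)$ be the data attached to $g$ and $h$ in \eqref{eq:comp}, and put $L=H-G\in\cF_0$. The function $u^i\eta$ is obtained from \eqref{eq:comp} by replacing $\sigma$ with $\sigma+ia$, and likewise for $u^j\theta$.

\smallskip
\noindent
(1) {\it The shape of $S$.} The function $\langle u^i\eta,u^j\theta\rangle$ is a polynomial of degree at most $2$ in $\bx_1,\bw_1$. With $\alpha=\sigma+ia+b$ and $\beta=\sigma+ja+c$, its quadratic part is
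\[
2\bx_1^2+2(\alpha+\beta)\bx_1\bw_1+\tfrac12(\alpha+\beta)^2\bw_1^2 .
\]
By Lemma~\ref{lem:sums}(d) this part does not contribute to $S$. Hence
\[
S=A(\sigma)\bx_1+B(\sigma)\bw_1+C_0(\sigma)
\]
with $A,B,C_0\in\cF$. By \eqref{eq:dS} and Lemma~\ref{lem:linear},
\begin{equation}
\label{eq:diff}
(u-1)S=I(F_1)\langle e,\theta-\eta\rangle=I(F_1)L(\sigma).
\end{equation}
The right-hand side does not involve $\bx_1$ or $\bw_1$. So $\Delta_aA=\Delta_aB=0$, i.e., $A$ and $B$ are constants. Returning to the original coordinates, we get
\begin{equation}
\label{eq:shape}
S=Ax_1+Bw_1+C(\sigma),\qquad A,B\in\F_p,\quad C\in\cF .
\end{equation}
It remains to show that $I(C)=0$.

\smallskip
\noindent
(2) {\it The constant $A$.} For $F\in\cF$ and $s,t\in\F_p$ put
\[
\psi_F(s,t)=2F(t)+(s+t+b+c)F'(t).
\]
We evaluate at $\sigma=0$, and write $s=ia$ and $t=ja$. By \eqref{eq:form} and \eqref{eq:comp}, the coefficient of the monomial $\bx_1$ in $\langle u^i\eta,u^j\theta\rangle$ is
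\begin{align*}
&\bigl(G(s)+H(t)\bigr)+\bigl(G(s)+(s+b)G'(s)+H(t)+(t+c)H'(t)\bigr)\\
&\qquad+\bigl((s+b)H'(t)+(t+c)G'(s)\bigr)\ =\ \psi_H(s,t)+\psi_G(t,s).
\end{align*}
The sum of $\psi_G$ over $\F_p^2$ vanishes, because $\psi_G$ has degree at most $1$ in its first argument. Its sum over the diagonal is $I\bigl(2G+(2\sigma+b+c)G'\bigr)$, which vanishes by Lemma~\ref{lem:sums}(b). Hence
\[
\sum_{i<j}\psi_G(ja,ia)=-\sum_{i<j}\psi_G(ia,ja).
\]
It follows that
\begin{align*}
A=\sum_{i<j}\psi_L(ia,ja)
&=\sum_{j=0}^{p-1}\Bigl(2jL(ja)+\bigl(\tfrac12aj(j-1)+aj^2+(b+c)j\bigr)L'(ja)\Bigr)\\
&=a^{-1}I\Bigl(2\sigma L+\bigl(\tfrac32\sigma^2+(b+c-\tfrac12a)\sigma\bigr)L'\Bigr).
\end{align*}
Now $I(\sigma^2L')=-2I(\sigma L)$ and $I(\sigma L')=-I(L)=0$. Therefore
\begin{equation}
\label{eq:A}
aA=-I(\sigma L).
\end{equation}

\smallskip
\noindent
(3) {\it Conclusion.} Substituting \eqref{eq:shape} in \eqref{eq:diff} gives
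\[
A\,\Delta_aF_1+B\,\Delta_aF_1'+\Delta_aC=I(F_1)L .
\]
Multiply by $\sigma$ and apply $I$. By Lemma~\ref{lem:sums}(b) and (c),
\[
-aA\,I(F_1)-aI(C)=I(F_1)I(\sigma L).
\]
By \eqref{eq:A} this says that $I(C)=0$. Thus $C\in\cF_0$ and $S\in W$.
\end{proof}

\subsection{Extracting roots}
\label{ss:roots}
Let $M$ be the module \eqref{eq:M} defined by $W$. For a transversal element $u=u(a,F_1,F_2)$ put
\begin{equation}
W_u=\spn\bigl\{\,I(F_1)\bx_2-I(F_2)\bx_1,\ \ \bw_1,\ \ \bw_2,\ \ 1\,\bigr\}.
\end{equation}
The polynomials $F_1'$, $F_2'$ and $I(F_1)F_2-I(F_2)F_1$ lie in $\cF_0$. So $W_u\subseteq W$.

\begin{lemma}
\label{lem:roots}
For every transversal $u$ one has $pW_u\subseteq N_uM$.
\end{lemma}

\begin{proof}
Consider the four $\F_p$-valued functions
\[
\mu_0=\sigma^{p-1},\qquad\mu_k=\sigma^{p-1}w_k\quad(k=1,2),\qquad\mu_3=\sigma(x_1w_2-x_2w_1).
\]
If $u$ is vertical, then at each point $u^i\mu_l$ is a polynomial in $i$ of degree at most $2<p-1$. So $N_u\mu_l=0$. If $u=u(a,F_1,F_2)$, substitute $x_k=\bx_k+F_k$ and $w_k=\bw_k+F_k'$. From \eqref{eq:norm}, $I(\sigma)=0$ and $I(\sigma F_k')=-I(F_k)$ one obtains
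\begin{align*}
N_u\mu_0&=-1,\\
N_u\mu_k&\in-\bw_k+\F_p\qquad(k=1,2),\\
N_u\mu_3&\in I(F_1)\bx_2-I(F_2)\bx_1+\spn\{\bw_1,\bw_2,1\}.
\end{align*}
These four functions span $W_u$, which lies in $W$. Hence each $p\mu_l$ belongs to $M$, and the lemma follows.
\end{proof}

\begin{prop}
\label{prop:five}
For $p\geq5$ the pair \eqref{eq:UW} is admissible.
\end{prop}

\begin{proof}
Conditions (i) and (ii) are Lemma~\ref{lem:linear} and Proposition~\ref{prop:quad}.

To prove (iii), let
\[
\varphi=a_1x_1+a_2x_2+b_1w_1+b_2w_2+r\in W,\qquad r\in\cF_0 .
\]
If all $a_k$ and $b_k$ vanish, then Lemma~\ref{lem:lift} gives $\hat r\in M$ and $p\varphi=N_1\hat r$. Otherwise we look for $F_1,F_2\in\cF$ such that
\begin{equation}
\label{eq:solve}
a_1F_1+b_1F_1'+a_2F_2+b_2F_2'=-r .
\end{equation}
For $u=u(1,F_1,F_2)$ this equation means that $\varphi=a_1\bx_1+a_2\bx_2+b_1\bw_1+b_2\bw_2$.

Suppose that $a_1=a_2=0$. Then some $b_k$ is non-zero, and \eqref{eq:solve} has a solution because differentiation maps $\cF$ onto $\cF_0$. For any solution one has $\varphi\in W_u$.

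Suppose that some $a_k$ is non-zero. Start with any $F_1,F_2$ such that $I(F_1)=a_2$ and $I(F_2)=-a_1$. Then the left-hand side of \eqref{eq:solve} lies in $\cF_0$. Differentiation is nilpotent, so the map $f\mapsto a_kf+b_kf'$ is bijective on $\cF_0$. We can therefore achieve \eqref{eq:solve} by adding an element of $\cF_0$ to $F_k$. This does not change $I(F_k)$, and again $\varphi\in W_u$.

In both cases $p\varphi\in N_uM$ by Lemma~\ref{lem:roots}. This proves (iii).

For (iv), take $u=u(1,-\sigma^{p-1},0)$. Then $N_u\xi=e$. The space $W_u$ contains $x_2$, $w_2$ and an element of $w_1+\cF_0$. So $W=W_u+\langle e,U\rangle$ by \eqref{eq:eU}, and Lemma~\ref{lem:roots} gives (iv).
\end{proof}

\subsection{The prime $3$}
For $p=3$ the function $\sigma^{p-1}$ has a vertical root, and a simpler choice works. Let $E=\F_3$ with the product as its form, let $e=1$, and put
\begin{equation}
\label{eq:UW3}
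U=\cF,\qquad W=\F_3x_1\oplus\cF .
\end{equation}

\begin{prop}
\label{prop:three}
For $p=3$ the pair \eqref{eq:UW3} is admissible.
\end{prop}

\begin{proof}
The space $U$ consists of all functions of $\sigma$. So $N_uU$ consists of constants and $S_u(\eta,\theta)\in\cF$, which gives (i) and (ii).

For transversal $u$, formula \eqref{eq:norm} shows that $N_u$ maps $x_1^2$ and all of $x_1\cF+\cF$ into $\spn\{\bx_1,1\}\subseteq W$. If $u$ is vertical and adds $f(\sigma)$ to $x_1$, then $N_u$ kills $x_1\cF+\cF$, and $N_u(x_1^2)=-f^2\in W$. Hence $M$ contains $p\mu$ for all $\mu\in\F_3x_1^2+x_1\cF+\cF$. By Lemma~\ref{lem:lift} it also contains $\hat r$ for all $r\in\cF_0$.

Let $\varphi\in W$. If $\varphi\notin\cF$, then $\varphi=b(x_1-F)$ with $b\in\F_3$ and $F\in\cF$. This function is fixed by $u=u(1,F,0)$, so $\varphi=N_u(-\sigma^2\varphi)$. If $\varphi\in\cF$, write $\varphi=c\sigma^2+r$ with $r\in\cF_0$, and let $u$ be a vertical element which adds $\sigma$ to $x_1$. Then $p\varphi=N_u\bigl(\hat r-p(cx_1^2)\bigr)$. This proves (iii).

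For $u=u(1,0,0)$ one has $N_uU\neq0$ and $px_1\in N_uM$. As $\langle e,U\rangle=\cF$, this proves (iv).
\end{proof}

\section{Subgroups of $p$-th powers}
\label{s:proofs}

\subsection{Wilson's problem}
\label{ss:pfA}

\begin{proof}[Proof of Theorem A]
For $p=2$ take Example~\ref{ex:two}; a non-abelian $2$-group of exponent $4$ is not powerful. For $p$ odd apply Proposition~\ref{prop:crit} to the pair from Proposition~\ref{prop:three} or Proposition~\ref{prop:five}. Here $\dim W=4$ or $\dim W=p+3$, respectively. The subgroup $P^{[p]}$ is non-abelian of exponent $p$, and hence not powerful.
\end{proof}

\subsection{Embedding groups of class two}
\label{ss:pfB}

\begin{proof}[Proof of Theorem B]
Let $\mathcal{C}$ be the class of finite groups of exponent dividing $p^2$ in which the $p$-th powers form a subgroup. It is closed under direct products and quotients. Let $P_0\in\mathcal{C}$ be the group from Theorem~A. The derived subgroup of $P_0^{[p]}$ is normal of order $p$, and so it is central in $P_0$. Identifying these subgroups in a direct product of $n$ copies of $P_0$ gives a group in $\mathcal{C}$. Its subgroup of $p$-th powers contains the extraspecial group of order $p^{2n+1}$ and exponent $p$.

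The group $H$ embeds in the direct product of its images under its non-trivial irreducible complex representations. Each image has cyclic centre, exponent $p$ and class at most $2$. So it is either of order $p$ or extraspecial of exponent $p$. Thus $H$ embeds in $P^{[p]}$ for a suitable direct product $P$ of the groups just constructed.

Finally, powerful subgroups of $P^{[p]}$ are abelian. An abelian subgroup of an extraspecial group of order $p^{2n+1}$ has index at least $p^n$. This gives the last assertion.
\end{proof}

\subsection{The number of generators}
\label{ss:pfC}

\begin{proof}[Proof of Theorem C]
Suppose that $Q=P^p$ is not powerful. Choose a normal subgroup $R$ of $P$ which contains $Q^p$ and has index $p$ in $\Phi(Q)=[Q,Q]Q^p$. Passing to $P/R$ does not change $d(Q)$. So we may assume that $Q$ has exponent $p$ and that $[Q,Q]$ has order $p$. Then $[Q,Q]\leq\Zen(P)$.

R.~Baer's addition $y+z=yz[z,y]^{1/2}$ (see \cite{baer}) makes $Q$ an $\F_p$-vector space of dimension $d(Q)+1$, on which automorphisms of $Q$ act linearly. As $Q$ is non-abelian and generated by $p$-th powers, there is $g\in P$ with $g^p\notin\Zen(Q)$. Let $\tau$ be the unipotent linear map induced by $g$ on $Q$. Then $(\tau-1)^p=\tau^p-1\neq0$, so $\tau$ has a Jordan block of size at least $p+1$. Moreover, $\tau$ fixes both $[Q,Q]$ and $g^p\notin[Q,Q]$, so it has at least two Jordan blocks. Hence $d(Q)+1\geq p+2$.
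\end{proof}

\end{document}
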